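\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theo}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}

\title{\bf Determination of the reaction coefficient in a parabolic equation from a single solution with arbitrary zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
\noindent
We consider the recovery of a bounded coefficient $q(x)$ in the equation $\partial_tu-\Delta u+qu=0$ from one solution. The solution is observed on the whole domain at one instant, and on an arbitrarily small open set for a short time around that instant. The Bukhgeim--Klibanov theorem gives uniqueness when the snapshot has no zeros. We prove, in every dimension, that it suffices that the snapshot is not identically zero. The coefficient depends continuously on the data, and H\"older continuously when the zeros are simple.

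\medskip
\noindent\textbf{Mathematics Subject Classification}: Primary: 35R30; Secondary: 35K10, 35B60.

\medskip
\noindent\textbf{Key words}: Parabolic inverse problem, single measurement, nodal set, doubling inequality, Carleman estimate

\section{Introduction}

In models of heat conduction and of chemical diffusion, the local rate of absorption or production is seldom accessible to direct measurement. It has to be inferred from the evolution of the state. Often only one evolution is available, and the observer has not prepared it. The state may then change sign, as a deviation from an equilibrium temperature usually does, and its zeros cannot be prescribed.

The basic model is
\begin{equation}\label{eq:model}
\partial_tu-\Delta u+q(x)u=0\quad\text{in }\Omega\times(-T,T),
\end{equation}
where $\Omega\subset\R^n$ is a domain and $q\in L^\infty(\Omega)$ is unknown. The data are the snapshot $u(\cdot,0)$ in $\Omega$ and the restriction of $u$ to $\omega\times(-T,T)$, where $\omega\subset\Omega$ is open. Cauchy data on a portion of the boundary may replace the second item. The snapshot alone does not determine $q$ \cite{CK}.

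Bukhgeim and Klibanov \cite{BK} proved in 1981 that such data determine $q$, provided that
\begin{equation}\label{eq:pos}
u(x,0)\neq0\quad\text{for every }x.
\end{equation}
Imanuvilov and Yamamoto \cite{IY98} obtained Lipschitz stability under the same condition, which is a standing hypothesis of the subsequent theory; see \cite{Is,K,Y}. In \cite{IY24} Imanuvilov and Yamamoto point out that uniqueness is an open problem when the snapshot has zeros. They solve it for $n=1$, for $C^1$ coefficients and finitely many simple zeros, under an additional condition at the observed endpoint. Their theorem also allows the snapshot to be taken at the initial or final time. To our knowledge it is the closest earlier result.

Here we remove \eqref{eq:pos} for snapshots taken inside the observation interval. Theorem \ref{th:uniq} states that, in every dimension, the data determine $q\in L^\infty(\Omega)$ as soon as
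\[
u(\cdot,0)\not\equiv0 .
\]
No boundary condition is imposed, and nothing is assumed about the order or the geometry of the zeros. Corollary \ref{cor:bdry} treats boundary observations. Theorem \ref{th:stab} shows that $q$ depends continuously on the data, with a H\"older modulus if the zeros of the snapshot are simple.

The guiding idea comes from the work of Alessandrini, Morassi, Rosset, Sincich and Vessella \cite{AMRSV} on the Winkler coefficient of a nanoplate, which builds on \cite{Al}. The difference $f$ of two coefficients enters the equation multiplied by a solution. Instead of requiring this solution to be nonzero, one controls its rate of vanishing by a doubling inequality and the $A_p$ property. For \eqref{eq:model} these tools are due to Escauriaza, Fern\'andez and Vessella \cite{EFV}. In \cite{AMRSV} the product of $f$ and the solution is estimated directly by the data. In our problem it equals a time derivative which is not measured, so the division by the solution has to take place inside the Carleman argument of \cite{BK}.

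We do this in three steps. First, the finite order of vanishing shows that, if uniqueness fails, it fails across a $C^{1,1}$ hypersurface along which $u$ is modelled on a one-dimensional heat polynomial. Here we use expansions in the spirit of \cite{AV,H,HL}. Second, we prove that $f$ vanishes to infinite order on this hypersurface. The argument is by blow-up, in the manner of \cite{Si}, and rests on an identity for heat polynomials which holds in every degree (Lemma \ref{lem:model}). Third, a Carleman estimate with a weight singular on the hypersurface shows that $f$ vanishes on both sides. Passing through flatness and singular weights is a scheme familiar from Fuchsian Cauchy problems \cite{BG,AB}.

Section \ref{sec:not} fixes the notation. Section \ref{sec:dir} describes solutions near their zeros. The results on the inverse problem are stated and proved in Section \ref{sec:inv}, and their limits are discussed in Section \ref{sec:conc}.

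\section{Notation}\label{sec:not}

Throughout, $\Omega\subset\R^n$, $n\ge1$, is open and connected, $I=(-T,T)$ with $T>0$, and all functions are real. We write $x=(x',x_n)$ and
\[
L_q=\partial_t-\Delta+q(x),\qquad Q_r(y,t)=B_r(y)\times(t-r^2,t],\qquad Q_r(y)=Q_r(y,0).
\]
The supremum norm on $E$ is $\|\cdot\|_E$, and $\|\cdot\|$ is an $L^2$ norm. Solutions are local weak solutions. The letters $C,c$ denote positive constants which may change from line to line.

Degrees of polynomials in $(x,t)$ are parabolic, so that $t$ has degree two. On polynomials of a given bounded degree we fix a norm $|\cdot|$. A caloric polynomial is determined by its values at $t=0$. The heat polynomial $H_k(s,t)$, $s\in\R$, is the caloric polynomial with $H_k(s,0)=s^k$. For a given $k$ we put
\begin{equation}\label{eq:hj}
h_j(s)=\partial_t^jH_k(s,0)=
\begin{cases}\dfrac{k!}{(k-2j)!}\,s^{k-2j},&2j\le k,\\[4pt] 0,&2j>k.\end{cases}
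\end{equation}

\section{The direct problem}\label{sec:dir}

Let $q\in L^\infty(\Omega)$ and $L_qv=F$, where all time derivatives of $F$ are locally bounded. Since $q$ does not depend on time, interior $L^p$ estimates can be iterated. They show that each $\partial_t^jv$ belongs to $W^{2,1}_{p,\mathrm{loc}}$ for all $p<\infty$, and that for concentric cylinders with $r\le1$
\begin{equation}\label{eq:int}
r^{2j}\|\partial_t^jv\|_{Q_{r/2}}+r^{2j+1}\|\nabla\partial_t^jv\|_{Q_{r/2}}
\le C_j\Big(\|v\|_{Q_r}+\sum_{l\le j}r^{2l+2}\|\partial_t^lF\|_{Q_r}\Big).
\end{equation}

\begin{prop}[Finite order and $A_p$ property]\label{prop:efv}
Let $L_qu=0$ in $\Omega\times I$, and let $t\in I$ be such that $u(\cdot,t)\not\equiv0$. Then $u(\cdot,t)$ has no zero of infinite order. For every compact $K\subset\Omega$ there is $p>1$ such that
\begin{equation}\label{eq:Ap}
\int_K|u(x,t)|^{-\frac2{p-1}}\,dx<\infty .
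\end{equation}
In particular $u(\cdot,t)\ne0$ almost everywhere.
\end{prop}

This follows by rescaling and connectedness from \cite[Theorem 2]{EFV}. That theorem applies to solutions of $|\partial_tu-\Delta u|\le M|u|$ in $Q_4(0)$ with $u(\cdot,0)\not\equiv0$ in $B_1$. It states that $\int_{B_{2r}}u^2(x,0)\,dx\le C\int_{B_r}u^2(x,0)\,dx$ for $r\le1/2$, with $C$ independent of $r$, and that $|u(\cdot,0)|$ is a Muckenhoupt weight in $B_{1/2}$.

In the next two statements $L_qu=0$ in $\Omega\times I$ and $u(\cdot,0)\not\equiv0$. We define the order $\kappa(y)$ as the largest integer $m\ge0$ such that $\|u\|_{Q_r(y)}=O(r^m)$ as $r\to0$. It is finite by Proposition \ref{prop:efv}, and $\kappa(y)\geq1$ exactly when $u(y,0)=0$. We include the proof of the following expansion (compare \cite{AV,H}) because we need its uniformity in $y$.

\begin{lemma}\label{lem:exp}
Let $K\subset\Omega$ be compact and $m\ge0$. For every $y\in K$ with $\kappa(y)\ge m$ there is a caloric polynomial $P_y$, homogeneous of degree $m$, such that $|P_y|\le C$ and
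\begin{equation}\label{eq:exp}
\big\|\partial_t^j\big(u-P_y(\cdot-y,\cdot)\big)\big\|_{Q_r(y)}\le C_jr^{m+1-2j},\qquad j\ge0,\quad 0<r\le\bar r .
\end{equation}
The constants $C,C_j,\bar r$ do not depend on $y$. Moreover $P_y=0$ if and only if $\kappa(y)>m$.
\end{lemma}

\begin{proof}
We argue by induction on $m$. We may assume that $\|u\|_{Q_r(y)}\le Cr^m$ uniformly for the points under consideration. This is clear for $m=0$, and otherwise it is the statement for $m-1$.

Take $y=0$ and $r_i=2^{-i}r_0$, with $r_0$ small. Let $v_i$ be caloric in $Q_{r_i}(0)$ with the parabolic boundary values of $u$. By the maximum principle $|u-v_i|\le Cr_i^{m+2}$. Hence $|v_{i+1}-v_i|\le Cr_i^{m+2}$ in $Q_{r_{i+1}}(0)$.

Let $\pi_i$ be the Taylor polynomial of $v_i$ of degree $m$ at the origin. It is caloric, and the coefficients of degree $l$ of $\pi_{i+1}-\pi_i$ are $O(r_i^{m+2-l})$. So $\pi_i$ converges to a caloric polynomial $P$ with $|P|\le C$, and $|P-\pi_i|\le Cr_i^{m+2}$ in $Q_{r_i}(0)$. Summing the Taylor remainders of $v_0$ and of the differences $v_{l+1}-v_l$, $l<i$, we obtain
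\[
\|v_i-\pi_i\|_{Q_{r_{i+1}}(0)}\le Cr_i^{m+1}\Big(1+\sum_{l<i}r_l\Big)\le Cr_i^{m+1}.
\]
This proves \eqref{eq:exp} for $j=0$. Since $u=O(r^m)$, the polynomial $P$ is homogeneous of degree $m$, and it vanishes exactly when $u=O(r^{m+1})$. For $j\ge1$ apply \eqref{eq:int} to $L_q(u-P)=-qP$.
\end{proof}

\begin{prop}[Interfaces inside the nodal set]\label{prop:geo}
Let $O,O'\subset\Omega$ be disjoint open sets. Assume that $\Sigma=\Omega\setminus(O\cup O')$ is nonempty and contained in $\overline O\cap\overline{O'}$, and that $k=\min_\Sigma\kappa\ge1$. Let $y_0\in\Sigma$ satisfy $\kappa(y_0)=k$. Then, in suitable Cartesian coordinates near $y_0=0$,
\[
O=\{x_n<\gamma(x')\},\qquad\Sigma=\{x_n=\gamma(x')\},\qquad\gamma\in C^{1,1}.
\]
For $z\in\Sigma$ near $0$, the polynomial of Lemma \ref{lem:exp} with $m=k$ is
\[
P_z(x,t)=c(z)H_k(\nu(z)\cdot x,t),\qquad C^{-1}\le|c(z)|\le C,
\]
where $\nu(z)$ is the upward unit normal to $\Sigma$.
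\end{prop}

\begin{proof}
Let $y,z\in\Sigma$ be near $0$ and $r=|y-z|$. By \eqref{eq:exp}, the polynomial $P_y(x+z-y,t)-P_z(x,t)$ is $O(r^{k+1})$ on $Q_r(0)$. Its homogeneous parts of degrees $k$ and $k-1$ give
\begin{equation}\label{eq:whit}
|P_y-P_z|\le C|y-z|,\qquad|(z-y)\cdot\nabla P_y|\le C|y-z|^2 .
\end{equation}
Since $P_0$ is caloric and not constant, the linear map $\xi\mapsto\xi\cdot\nabla P_0$ is not zero. After a rotation there is therefore a linear functional $\lambda$ with $\lambda(\xi\cdot\nabla P_0)=\xi_n$. By \eqref{eq:whit},
\[
|y_n-z_n|\le C\big(|y|+|y-z|\big)|y-z|\le\tfrac12|y-z|
\]
near $0$. Thus, in a small cylinder $\{|x'|<s,\ |x_n|<2s\}$, the set $\Sigma$ lies in the graph of a $1$-Lipschitz function $\gamma$ with $\gamma(0)=0$. Each side of the graph is connected and misses $\Sigma$, so it lies in $O$ or in $O'$. Both open sets meet the cylinder. Hence one side lies in $O$, the other in $O'$, and the whole graph lies in $\Sigma$. We orient the $x_n$ axis so that $O$ is below.

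By \eqref{eq:whit}, $|P_z|\ge c$ for $z$ near $0$, and every limit direction of chords of $\Sigma$ at $z$ belongs to the kernel of $\xi\mapsto\xi\cdot\nabla P_z$. For each unit vector $e'\in\R^{n-1}$ this kernel therefore contains a vector $(e',b)$ with $|b|\le1$. So it is a hyperplane $\nu(z)^\perp$, with $|\nu(z)|=1$ and $\nu_n(z)\ge1/\sqrt2$. Then $P_z$ depends only on $\nu(z)\cdot x$ and $t$, and it has the stated form. Finally, \eqref{eq:whit} becomes $|(y-z)\cdot\nu(z)|\le C|y-z|^2$ for all $y,z\in\Sigma$ near $0$. This says that $\gamma\in C^{1,1}$ and that $\nu$ is the normal.
\end{proof}

The last lemma of this section concerns solutions which vanish on one side of a hypersurface.

\begin{lemma}\label{lem:decay}
Let $a\in\R$, $0\le r<s_0\le1$ and $Q_s=Q_s(z,t)$. Let $v\in W^{2,1}_p(Q_{s_0})$ for all $p<\infty$. Assume that $\|L_qv\|_{Q_s}\le As^a$ for $r<s\le s_0$. Assume also that, for every $s\le s_0$, the function $v$ vanishes on $B\times(t-s^2,t]$ for some ball $B\subset B_s(z)$ of radius $c_0s$. Then
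\[
\|v\|_{Q_s}\le C\big(A+\|v\|_{Q_{s_0}}\big)s^{a+2},\qquad r<s\le s_0,
\]
where $C$ depends only on $n,a,c_0,s_0$ and $\|q\|_\Omega$.
\end{lemma}

\begin{proof}
Fix an integer $N>\max\{a+2,0\}$ and let $0<\lambda\le1/2$. Let $h$ be caloric in $Q_s$ with the parabolic boundary values of $v$, and let $\pi$ be its Taylor polynomial of degree $N-1$ at $(z,t)$. The maximum principle and interior estimates for $h$ give
\[
\|v-\pi\|_{Q_{\lambda s}}\le C_N\big(\lambda^N+s^2\|q\|_\Omega\big)\|v\|_{Q_s}+As^{a+2}.
\]
The right-hand side bounds $\pi$ on the part of $Q_{\lambda s}$ where $v=0$. By equivalence of norms on polynomials, a fixed multiple of it bounds $\pi$, and hence $v$, on all of $Q_{\lambda s}$. Choose first $\lambda$ and then $s_1$ small. Then $\psi(s)=s^{-a-2}\|v\|_{Q_s}$ satisfies $\psi(\lambda s)\le\frac12\psi(s)+CA$ for $r<s\le s_1$. The conclusion follows by iteration.
\end{proof}

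\section{The inverse problem}\label{sec:inv}

Let $\omega\subset\Omega$ be a nonempty open set.

\begin{theo}[Uniqueness]\label{th:uniq}
Let $q_1,q_2\in L^\infty(\Omega)$ and $L_{q_i}u_i=0$ in $\Omega\times I$, $i=1,2$. If
\[
u_1(\cdot,0)=u_2(\cdot,0)\not\equiv0\quad\text{in }\Omega,\qquad u_1=u_2\quad\text{in }\omega\times I,
\]
then $q_1=q_2$ almost everywhere in $\Omega$, and $u_1=u_2$ in $\Omega\times I$.
\end{theo}

For instance, let $u_i$ solve the homogeneous Dirichlet problem in a bounded domain for $t>0$, with unknown initial values in $L^2(\Omega)$, not both zero. These solutions are analytic in time and the semigroups are injective. So the snapshot at any positive time, together with the values on $\omega$ during any time interval, determines both the coefficient and the initial value.

\begin{cor}[Boundary observation]\label{cor:bdry}
Let $\Gamma$ be an open portion of $\partial\Omega$ of class $C^{1,1}$, with $\Omega$ on one side. Let $q_i\in L^\infty(\Omega)$ and $L_{q_i}u_i=0$ in $\Omega\times I$. Assume that $u_1,u_2$ are of class $W^{2,1}_2$ up to $\Gamma$, and that each $\partial_t^ju_1$ is of class $C^{1,1/2}$ in $x$ up to $\Gamma$, uniformly in $t$. Suppose that $u_1$ and $u_2$ have the same Cauchy data on $\Gamma\times I$, that $u_1(\cdot,0)=u_2(\cdot,0)$, and that the Cauchy data of $u_1(\cdot,0)$ on $\Gamma$ are not identically zero. Then $q_1=q_2$.
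\end{cor}

\begin{theo}[Stability]\label{th:stab}
Fix $q_1\in L^\infty(\Omega)$ and a solution of $L_{q_1}u_1=0$ in $\Omega\times I$ with $u_1(\cdot,0)\not\equiv0$. Let $M>0$ and let $K\subset\Omega$ be compact. There is a function $\Lambda$, with $\Lambda(\epsilon)\to0$ as $\epsilon\to0$, which has the following property. If $L_{q_2}u_2=0$ in $\Omega\times I$, $|q_2|\le M$, $|u_2|\le M$ and
\begin{equation}\label{eq:data}
\|(u_1-u_2)(\cdot,0)\|_{H^2(\Omega)}+\|u_1-u_2\|_{L^2(\omega\times I)}\le\epsilon\le1,
\end{equation}
then
\[
\|q_1-q_2\|_{L^2(K)}\le\Lambda(\epsilon).
\]
If $\nabla u_1(\cdot,0)\ne0$ at every zero of $u_1(\cdot,0)$ in $\Omega$, one can take $\Lambda(\epsilon)=C\epsilon^\beta$. Here $C>0$ and $\beta\in(0,1)$ do not depend on $q_2$, $u_2$ or $\epsilon$.
\end{theo}

In all three statements we set $u=u_1$, $w=u_2-u_1$ and $f=q_1-q_2$, so that
\begin{equation}\label{eq:w}
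L_{q_2}w=fu .
\end{equation}
The functions $W_j=\partial_t^jw(\cdot,0)$ and $R_j=\partial_t^ju(\cdot,0)$ satisfy
\begin{equation}\label{eq:W}
(\Delta-q_2)W_j=W_{j+1}-fR_j,\qquad j\ge0 .
\end{equation}
When $w(\cdot,0)=0$, the first of these equations reads
\begin{equation}\label{eq:W1}
W_1=fR_0 .
\end{equation}

Before the proofs we establish a continuation result across a hypersurface (Proposition \ref{prop:cross}). Let $\gamma\in C^{1,1}(\R^{n-1})$, $d(x)=x_n-\gamma(x')$ and $S=\{d=0\}$, and let $\nu$ be the upward unit normal to $S$. For an integer $k\ge0$ we consider the following situation.

\medskip
\noindent\textbf{Condition $(\mathrm C_k)$.} The origin lies on $S$. In a space-time neighbourhood of the origin, $q_2$, $f$ and all the $\partial_t^ju$ are bounded, \eqref{eq:w} holds, and $w(\cdot,0)=0$. In this neighbourhood $f$ and $w$ vanish where $d<0$, and $u$ is continuous where $d>0$. For $z\in S$ near $0$ there are numbers $c(z)$, with $C^{-1}\le|c(z)|\le C$, such that for all $j\geq0$ and $r\le\bar r$
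\begin{equation}\label{eq:Ck}
\big|\partial_t^j\big(u-c(z)H_k(\nu(z)\cdot(x-z),t)\big)\big|\le C_jr^{k+\frac12-2j}\quad\text{in }Q_r(z)\cap\{d>0\}.
\end{equation}

\medskip
Taking for $z$ the point of $S$ nearest to $x$, we see that near $0$, where $d>0$,
\begin{equation}\label{eq:R}
|R_0|\ge c\,d^{\,k},\qquad|R_j|\le C_j\,d^{\,k-2j}.
\end{equation}
Thus $f=W_1/R_0$ is continuous there. We begin with the problem obtained from \eqref{eq:W} by blow-up.

\begin{lemma}[The model problem]\label{lem:model}
Let $k\ge2$ and $\ell=\lfloor k/2\rfloor$. Let $g\in L^\infty_{\rm loc}(\R^n)$ and $V_1,\dots,V_\ell\in C(\R^n)$ have polynomial growth and vanish for $x_n<0$. Put $V_{\ell+1}=0$ and assume that
\[
V_1=x_n^kg,\qquad\Delta V_j=V_{j+1}-h_j(x_n)g,\quad j=1,\dots,\ell .
\]
Then $V_1=0$.
\end{lemma}

\begin{proof}
The hypotheses are preserved by convolution in $x'$ with a Schwartz function whose Fourier transform has compact support. It suffices to prove the result after such a convolution. The tangential Laplacian $\Delta'$ then acts on our functions as convolution with a fixed Schwartz function. Hence it is bounded in the norm $|v|_*=\sup_{x'}(1+|x'|)^{-m}|v(x')|$, where $m$ is a growth exponent. (If $n=1$ this step is omitted.)

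Write $s=x_n$ and $\cI v(s)=\int_0^sv(y)\,dy$. Since $V_j$ vanishes for $s<0$,
\begin{equation}\label{eq:volt}
V_j=\cI^2\big(V_{j+1}-h_jg-\Delta'V_j\big).
\end{equation}
Let $G=\cI g$, and for $0<s\le1$ put
\[
\mu(s)=\sup_{0<y\le s}|g(y)|_*,\qquad\lambda(s)=\sup_{0<y\le s}\frac{|G(y)|_*}{y}\le\mu(s)<\infty .
\]
Gronwall's inequality and descending induction on $j$ give $|V_j(s)|_*\le C\mu(s)s^{k+2-2j}$. Next we substitute \eqref{eq:volt} repeatedly in $V_1=h_0g$. This yields
\begin{equation}\label{eq:E}
E:=\sum_{j=0}^\ell\cI^{2j}(h_jg)=-\sum_{j=1}^\ell\cI^{2j}\Delta'V_j,\qquad|E(s)|_*\le C\mu(s)s^{k+2}.
\end{equation}

We use \eqref{eq:E} twice. First, $E(s)=s^kg(s)+\int_0^sN(s,y)g(y)\,dy$, where $N$ is a homogeneous polynomial of degree $k-1$ in the ordinary sense. After an integration by parts the integral is bounded by $Cs^k\lambda(s)$. Therefore
\begin{equation}\label{eq:mu}
\mu(s)\le C\lambda(s)+Cs^2\mu(s).
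\end{equation}
Second, by \eqref{eq:hj} and the binomial theorem,
\begin{align*}
\cI E(s)&=\int_0^s\sum_{j=0}^\ell\binom k{2j}(s-y)^{2j}y^{k-2j}g(y)\,dy
=\frac12\int_0^s\big[s^k+(2y-s)^k\big]g(y)\,dy\\
&=s^kG(s)-k\int_0^s(2y-s)^{k-1}G(y)\,dy .
\end{align*}
The decisive fact is that, for every $k$,
\[
k\int_0^s|2y-s|^{k-1}y\,dy=\tfrac12s^{k+1}.
\]
Together with \eqref{eq:E} it gives $\lambda(s)\le\frac12\lambda(s)+Cs^2\mu(s)$. Combining this with \eqref{eq:mu}, we find $\mu(s)\le Cs^2\mu(s)$. So $g$ and all the $V_j$ vanish on some interval $(0,s_1]$. For $s\ge s_1$ we have $|h_jg|_*\le C|V_1|_*$, and Gronwall's inequality applied to \eqref{eq:volt} shows that all the $V_j$ vanish.
\end{proof}

\begin{prop}[Flatness]\label{prop:flat}
Assume $(\mathrm C_k)$. There is a space-time neighbourhood of the origin in which, for all $m,j\ge0$ and $d>0$,
\[
|f|+|\partial_t^jw|+|\nabla\partial_t^jw|\le C_{m,j}\,d^{\,m}.
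\]
\end{prop}

\begin{proof}
Fix a small $s_0>0$, independent of $m$ and $j$. We claim that for every $m\ge1$
\begin{equation}\label{eq:claim}
|f(x)|\le C_m|x-y|^m\qquad\text{for }x\in B_{4s_0},\ y\in S\cap B_{2s_0}.
\end{equation}
Given \eqref{eq:claim}, the proposition follows from Lemma \ref{lem:decay}, applied to $\partial_t^jw$ with $r=0$ and $a=m$, and from \eqref{eq:int}.

If \eqref{eq:claim} fails, there are $y_i\in S\cap B_{2s_0}$ and $\delta_i>0$ such that the finite numbers
\[
M_i=\sup_{x\in B_{4s_0}}\frac{|f(x)|}{(|x-y_i|+\delta_i)^m}
\]
tend to infinity. Choose $x_i$, with $d(x_i)>0$, where the quotient is at least $M_i/2$. Since $f$ is bounded, $|x_i-y_i|\to0$. Let $z_i$ be the point of $S$ nearest to $x_i$, and put
\[
r_i=|x_i-z_i|\le|x_i-y_i|,\qquad a_i=|f(x_i)|,\qquad A_i=a_ir_i^{-m}\ge M_i/2 .
\]
If $r_i\le s\le s_0$ and $x\in B_s(z_i)$, then $|x-y_i|+\delta_i\le3(s/r_i)(|x_i-y_i|+\delta_i)$. Hence
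\[
\|f\|_{B_s(z_i)}\le CA_is^m,\qquad\|f\,\partial_t^ju\|_{Q_s(z_i)}\le C_jA_is^{m+k-2j},
\]
where the second bound uses \eqref{eq:Ck}. Since $A_i\ge1$ for large $i$, Lemma \ref{lem:decay} gives
\begin{equation}\label{eq:Wbd}
\|W_j\|_{B_s(z_i)}\le C_jA_is^{m+k+2-2j},\qquad r_i<s\le s_0 .
\end{equation}

Let $\Theta_i$ be an orthogonal map taking $e_n$ to $\nu(z_i)$, and let $X_i(x)=z_i+r_i\Theta_ix$. Thus $X_i(e_n)=x_i$. Define
\[
g_i=\frac{f\circ X_i}{a_i},\qquad V_{j,i}=\frac{W_j\circ X_i}{c(z_i)\,a_i\,r_i^{k+2-2j}},\qquad R_{j,i}=\frac{R_j\circ X_i}{c(z_i)\,r_i^{k-2j}} .
\]
For $1<L\le s_0/r_i$ we have $|g_i|\le CL^m$ and $|V_{j,i}|\le C_jL^{m+k+2-2j}$ in $B_L$. By \eqref{eq:W} and \eqref{eq:W1},
\[
V_{1,i}=g_iR_{0,i},\qquad\big(\Delta-r_i^2\,q_2\circ X_i\big)V_{j,i}=V_{j+1,i}-g_iR_{j,i}\quad(j\geq1).
\]
By \eqref{eq:Ck}, $g_i\,(R_{j,i}-h_j(x_n))\to0$ locally uniformly, and $|V_{1,i}(e_n)|\to1$. The hypersurfaces $X_i^{-1}(S)$ converge to $\{x_n=0\}$.

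By elliptic estimates, along a subsequence $V_{j,i}\to V_j$ locally uniformly for every $j\ge1$, and $g_i\to g$ locally weakly$^*$ in $L^\infty$. The limits vanish for $x_n<0$, have polynomial growth, and satisfy
\[
V_1=x_n^kg,\qquad\Delta V_j=V_{j+1}-h_jg,\qquad|V_1(e_n)|=1 .
\]
If $m+k+2-2j<0$, letting $L\to\infty$ shows that $V_j=0$. By descending induction, every $V_j$ with $2j>k$ is harmonic and vanishes on a half-space, so it is zero. If $k\le1$ this already gives $V_1=0$. If $k\ge2$, Lemma \ref{lem:model} gives $V_1=0$. In both cases we contradict $|V_1(e_n)|=1$.
\end{proof}

We now construct the Carleman weight. Take a Whitney partition of unity of $\{d>0\}$ \cite[Chapter VI]{St}, and use it to glue the first-order Taylor polynomials of $d$ at the centres of the cubes. Since $d\in C^{1,1}$, the resulting smooth function $\rho$ satisfies $|\rho-d|\le Cd^2$ and $|\nabla(\rho-d)|\le Cd$. So there is $d_0>0$ such that, for $0<d<d_0$,
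\[
\tfrac12d\le\rho\le2d,\qquad\tfrac12\le|\nabla\rho|\le C,\qquad|\nabla^l\rho|\le C_l\rho^{2-l}\quad(l\ge2).
\]
For $0<r_0\le1$ and $0<\eta<\min\{1,d_0/4\}$ put
\[
\theta=r_0^2-|x'|^2-t^2,\qquad D=\{(x,t):0<d<d_0,\ \rho<\eta\theta\},\qquad\varphi=\log\frac\theta\rho .
\]
Let $D_0$ and $\varphi_0$ be the restrictions of $D$ and $\varphi$ to $t=0$.

\begin{prop}[Carleman estimates]\label{prop:carl}
Let $q$ be bounded and $a\in\R$. Let $\eta$ be small enough, depending only on $n$ and the $C^{1,1}$ bounds of $\gamma$. There are $C$ and $\tau_0$ such that, for $\tau\ge\tau_0$,
\begin{equation}\label{eq:cp}
\tau^{1/2}\|\rho^{-1}e^{\tau\varphi_0}z(\cdot,0)\|\le C\|e^{\tau\varphi}L_qz\|
\end{equation}
for every $z\in W^{2,1}_2$ with compact support in $D$, and
\begin{equation}\label{eq:ce}
\tau^{3/2}\|\rho^{-a-2}e^{\tau\varphi_0}z\|+\tau^{1/2}\|\rho^{-a-1}\nabla(e^{\tau\varphi_0}z)\|\le C\|\rho^{-a}e^{\tau\varphi_0}(\Delta-q)z\|
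\end{equation}
for every $z\in H^2$ with compact support in $D_0$.
\end{prop}

\begin{proof}
In $D$ we have $\rho<\eta$ and $1/\theta<\eta/\rho$. So the derivatives of $\log\theta$ of order $l\geq1$ are $O(\eta^l\rho^{-l})$, and
\[
\nabla\varphi=-\frac{\nabla\rho}\rho+O\Big(\frac\eta\rho\Big),\qquad\nabla^2\varphi=\frac{\nabla\rho\otimes\nabla\rho}{\rho^2}+O\Big(\frac\eta{\rho^2}\Big).
\]
Moreover $\Delta^2\varphi=O(\rho^{-4})$, while $\varphi_t$, $\nabla\varphi_t$ and $\varphi_{tt}$ are $O(\rho^{-2})$. These constants do not depend on $\eta$.

By density we may take $z$ smooth. Put $\Phi=\tau\varphi$, $v=e^\Phi z$ and $F=e^\Phi(\Delta-\partial_t)z=\mathcal Sv+\mathcal Av$, where
\[
\mathcal Sv=\Delta v+(|\nabla\Phi|^2+\Phi_t)v,\qquad\mathcal Av=-2\nabla\Phi\cdot\nabla v-(\Delta\Phi)v-v_t .
\]
Integration by parts gives the identity
\[
2\langle\mathcal Sv,\mathcal Av\rangle=4\int\nabla^2\Phi(\nabla v,\nabla v)+\int\big[4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)+4\nabla\Phi\cdot\nabla\Phi_t+\Phi_{tt}-\Delta^2\Phi\big]v^2 .
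\]
Let $X=\|\rho^{-2}v\|$ and $Y=\|\rho^{-1}\nabla v\|$. For small $\eta$ and large $\tau$, the right-hand side is at least $c\tau^3X^2-C\eta\tau Y^2$. Testing $\mathcal Sv$ against $\rho^{-2}v$, we also find
\[
Y^2\le2\|\mathcal Sv\|X+C\tau^2X^2,\qquad\text{hence}\qquad\tau Y^2\le\|\mathcal Sv\|^2+C\tau^3X^2 .
\]
Therefore, if $\eta$ is small,
\begin{equation}\label{eq:basic}
\tau^3X^2+\tau Y^2+\|\mathcal Av\|^2\le C\|F\|^2 .
\end{equation}
For large $\tau$ the term $qz$ can be absorbed, so we may replace $F$ by $e^\Phi L_qz$. It follows that $\|v_t\|\le\|\mathcal Av\|+C\tau(X+Y)\le C\tau^{1/2}\|F\|$. Consequently
\[
\|\rho^{-1}v(\cdot,0)\|^2\le2X\|v_t\|\le C\tau^{-1}\|F\|^2,
\]
which is \eqref{eq:cp}.

The same computation without the time variable proves \eqref{eq:ce} for $a=0$. For general $a$, apply this case to $\rho^{-a}z$. The additional terms are bounded by $C\tau\|\rho^{-a-2}e^{\tau\varphi_0}z\|+C\|\rho^{-a-1}\nabla(e^{\tau\varphi_0}z)\|$, and they are absorbed for large $\tau$.
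\end{proof}

\begin{prop}[Continuation across a hypersurface]\label{prop:cross}
If $(\mathrm C_k)$ holds for some $k\ge0$, then $f=0$ almost everywhere near the origin.
\end{prop}

\begin{proof}
Take $r_0$ and $\eta$ so small that $\overline D$ lies in the neighbourhood given by Proposition \ref{prop:flat}, and \eqref{eq:R} holds in $D_0$. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $(-\infty,\frac12]$ and $\zeta=0$ on $[\frac34,\infty)$. Put
\[
\chi=\zeta\Big(\frac\rho{\eta\theta}\Big),\qquad\chi_0=\chi(\cdot,0),\qquad\varphi_*=\log\frac2\eta .
\]
The derivatives of $\chi$ of order $l\le2$ are $O(\rho^{-l})$, and they are supported in $\{\varphi\le\varphi_*\}$. Since $\theta$ is largest at $t=0$,
\begin{equation}\label{eq:mono}
\chi e^{\tau\varphi}\le\chi_0e^{\tau\varphi_0}.
\end{equation}

Proposition \ref{prop:carl} applies to $\chi\partial_t^jw$ and to $\chi_0W_j$. Indeed, their products with $1-\zeta(\rho/\delta)$ have compact support. Since $e^{\tau\varphi}\le\rho^{-\tau}$, the resulting errors tend to zero as $\delta\to0$, by Proposition \ref{prop:flat}. For the same reason the quantities
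\[
\mathcal F=\|e^{\tau\varphi_0}\chi_0f\|,\qquad X_j=\|\rho^{2j-k-2}e^{\tau\varphi_0}\chi_0W_j\|
\]
are finite. Flatness also shows that the terms containing derivatives of $\chi$ contribute at most $Ce^{\tau\varphi_*}$, with any fixed power of $\rho$ as a weight. All constants below are independent of $\tau$.

By \eqref{eq:W1} and \eqref{eq:R} we have $\mathcal F\le CX_1$. Fix $J\ge1$ with $2J\ge k+1$. For $1\le j<J$, apply \eqref{eq:ce} to $\chi_0W_j$ with $a=k-2j$. By \eqref{eq:W} and \eqref{eq:R},
\[
\tau^{3/2}X_j\le C\big(X_{j+1}+\mathcal F+e^{\tau\varphi_*}\big).
\]
Finally, apply \eqref{eq:cp} to $\chi\partial_t^Jw$. We have $L_{q_2}\partial_t^Jw=f\partial_t^Ju$ with $\partial_t^Ju$ bounded, and $\rho^{2J-k-2}\le\rho^{-1}$. In view of \eqref{eq:mono},
\[
\tau^{1/2}X_J\le C\big(\mathcal F+e^{\tau\varphi_*}\big).
\]
Altogether $\mathcal F\le C\tau^{-1/2}(\mathcal F+e^{\tau\varphi_*})$, so that $\mathcal F\le e^{\tau\varphi_*}$ for large $\tau$. Letting $\tau\to\infty$, we obtain $f=0$ in $\{\varphi_0>\varphi_*\}$. This set contains all points with $d>0$ close enough to the origin.
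\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
Let $O$ be the largest open subset of $\Omega$ such that $w=0$ in $O\times I$. It contains $\omega$. By \eqref{eq:W1} and Proposition \ref{prop:efv}, $f=0$ almost everywhere in $O$. Conversely, Proposition \ref{prop:efv} applied to $w$ at each time shows that
\begin{equation}\label{eq:ball}
\text{a ball $B\subset\Omega$ which meets $O$, and in which $f=0$ a.e., is contained in $O$.}
\end{equation}
We must prove that $O=\Omega$. Otherwise $\Sigma=\Omega\cap\partial O$ is not empty. By \eqref{eq:ball}, $f$ does not vanish almost everywhere in any neighbourhood of a point of $\Sigma$.

We first show that $R_0=0$ on $\Sigma$. Suppose that $R_0(y)\ne0$ for some $y\in\Sigma$. Take a point of $O$ close to $y$ and the largest ball about it which is contained in $O$. This ball touches $\Sigma$ at a point $y'$ with $R_0(y')\ne0$. Condition $(\mathrm C_0)$ holds at $y'$, with $S$ a portion of the sphere and $c(z)=R_0(z)$. Proposition \ref{prop:cross} gives $f=0$ near $y'$, a contradiction.

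In particular $\Sigma$ has measure zero, by Proposition \ref{prop:efv}. Let $O'=\Omega\setminus\overline O$. If a ball centred on $\Sigma$ missed $O'$, then $f$ would vanish almost everywhere in it. Hence $\Sigma\subset\overline O\cap\overline{O'}$.

The order $\kappa$ of $u$ is finite and at least one on $\Sigma$. Let $k$ be its minimum, attained at $y_0$. By Proposition \ref{prop:geo} and Lemma \ref{lem:exp}, condition $(\mathrm C_k)$ holds at $y_0$. Proposition \ref{prop:cross} gives $f=0$ near $y_0$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bdry}]
Near $\Gamma$, extend $w$, $f$, $q_2$ and $u$ by zero outside $\Omega$. Equation \eqref{eq:w} remains valid, because $w$ has zero Cauchy data. If $R_0(y)\ne0$ for some $y\in\Gamma$, then $(\mathrm C_0)$ holds at $y$ with $S=\Gamma$. Otherwise $R_0=0$ on $\Gamma$, and $\partial_\nu R_0(y)\ne0$ for some $y\in\Gamma$. In that case $(\mathrm C_1)$ holds at $y$ with $c(z)=\partial_\nu R_0(z)$. Either way, $f=0$ in a ball $B$ about $y$. Proposition \ref{prop:efv} then gives $w=0$ in $B\times I$, and Theorem \ref{th:uniq} applies with $\omega=B\cap\Omega$.
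\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stab}]
We may assume that $\omega$ is a ball. All constants in this proof are independent of $q_2$, $u_2$ and $\epsilon$. By interior estimates, the functions $\partial_t^jw$ and $\nabla\partial_t^jw$ are bounded in local H\"older norms. By \eqref{eq:W} and \eqref{eq:data},
\begin{equation}\label{eq:err}
\|fR_0-W_1\|_{L^2(\Omega)}\le C\epsilon .
\end{equation}
As in \cite{AMRSV}, the weight $R_0$ is removed by H\"older's inequality and \eqref{eq:Ap}. For every compact $K\subset\Omega$,
\begin{equation}\label{eq:weight}
\int_Kf^2\le\Big(\int_Kf^2R_0^2\Big)^{\frac1p}\Big(\int_Kf^2|R_0|^{-\frac2{p-1}}\Big)^{\frac{p-1}p}\le C\big(\|W_1\|_{L^2(K)}+\epsilon\big)^{\frac2p}.
\end{equation}

\emph{The general case.} Consider any sequence of admissible pairs $(q_2,u_2)$ with $\epsilon\to0$. Along a subsequence, $q_2$ converges weakly$^*$, while $u_2$ and $\partial_tu_2$ converge locally uniformly. The limit pair solves \eqref{eq:model} and has the same data as $u_1$. By Theorem \ref{th:uniq} it is $(q_1,u_1)$. Thus $W_1\to0$ on $K$, and \eqref{eq:weight} gives $\|f\|_{L^2(K)}\to0$. This proves the existence of $\Lambda$.

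\emph{Simple zeros.} We need a variant of Hardy's inequality. If $g\in L^\infty$ and $v\in H^1$ are supported in a fixed compact subset of $\Omega$, and $0<\sigma\le1$, then
\begin{equation}\label{eq:hardy}
\|g\|^2\le C\big(\|v\|_{H^1}^2+\sigma\|g\|_\Omega^2+\sigma^{-2}\|gR_0-v\|^2\big).
\end{equation}
This is clear away from the zeros of $R_0$. Near a zero, a partition of unity and a $C^1$ change of variables reduce it to the case of one variable $s$, with $R_0=s$. Let $e=sg-v$. Averaging $v$ over $(-\sigma,\sigma)$ gives
\[
|v(0)|\le\sigma\sup|g|+\sigma^{-1/2}\|e\|+\sigma^{1/2}\|v'\| .
\]
For $|s|>\sigma$ write $g=(v-v(0))/s+v(0)/s+e/s$, and apply Hardy's inequality to the first term. For $|s|\le\sigma$ use the supremum of $|g|$. This proves \eqref{eq:hardy}.

Call a point \emph{good} if $\|f\|_{L^2(U)}\le C\epsilon^\beta$ for some neighbourhood $U$ of the point and some $C,\beta>0$. By interpolation and \eqref{eq:weight}, the points of $\omega$ are good. Let $\mathcal G$ be the connected component of the open set of good points which contains $\omega$.

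We recall the H\"older stability of the lateral Cauchy problem \cite{Is,Y}. If $U\subset\Omega$ is a connected open set meeting $\omega$, and $z$ is bounded in $U\times I$, then on compact subsets of $U\times I$ the $L^2$ norm of $z$ is at most
\[
C\big(\|z\|_{L^2(\omega\times I)}+\|L_{q_2}z\|_{L^2(U\times I)}\big)^\beta .
\]
The constants depend only on the sets and on the bounds for $z$ and $q_2$. Apply this to $w$ on relatively compact subsets of $\mathcal G\times I$ and interpolate. It follows that $\partial_t^jw$ and $\nabla\partial_t^jw$, $j\le2$, are $O(\epsilon^\beta)$ on each compact subset of $\mathcal G\times I$, for some $\beta>0$ depending on the subset.

Suppose that $\mathcal G\ne\Omega$. Then some ball $B\subset\mathcal G$ touches $\Omega\cap\partial\mathcal G$, say at $0$. Near $0$ write $B=\{x_n<\gamma(x')\}$. Use Proposition \ref{prop:carl} with $\gamma-4\delta$ in place of $\gamma$. The small numbers $r_0$ and $\eta$ can be chosen independently of $\delta$. Fix $\delta>0$ so small that $\rho<\eta\theta/4$ at the origin, and put
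\[
\chi=\zeta\Big(\frac\rho{\eta\theta}\Big)\Big(1-\zeta\Big(\frac\rho\delta\Big)\Big).
\]
This function has compact support in $D$, satisfies \eqref{eq:mono}, and equals one near the origin. On its support, the derivatives of the second factor vanish outside a compact subset of $B\times I$. So the terms containing derivatives of $\chi$ contribute at most
\[
\mathcal E=Ce^{\tau\varphi_*}+Ce^{C\tau}\epsilon^\beta,
\]
where we may take $\beta\le1/3$.

Let $\mathcal F=\|e^{\tau\varphi_0}\chi_0f\|$. Applying \eqref{eq:cp} to $\chi\partial_t^2w$, and then \eqref{eq:ce} with $a=0$ to $\chi_0W_1$, we obtain
\[
\|e^{\tau\varphi_0}\chi_0W_1\|_{H^1}\le C\tau^{-1/2}(\mathcal F+\mathcal E).
\]
Now use \eqref{eq:hardy} with $g=e^{\tau\varphi_0}\chi_0f$, $v=e^{\tau\varphi_0}\chi_0W_1$ and $\sigma=\epsilon^{2/3}$. By \eqref{eq:err},
\[
\mathcal F\le C\tau^{-1/2}(\mathcal F+\mathcal E)+Ce^{C\tau}\epsilon^{1/3},
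\]
so $\mathcal F\le C\mathcal E$ for large $\tau$. In a neighbourhood $U$ of $0$ we have $\chi_0=1$ and $\varphi_0\ge\varphi_*+\log2$. Hence
\[
\|f\|_{L^2(U)}\le C\big(2^{-\tau}+e^{C\tau}\epsilon^\beta\big)
\]
for all large $\tau$. Choosing $\tau$ proportional to $|\log\epsilon|$, we see that $0$ is good. This contradicts $0\in\partial\mathcal G$. Therefore $\mathcal G=\Omega$, and a finite covering of $K$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The non-vanishing condition in the parabolic theorem of Bukhgeim and Klibanov can be replaced by the requirement that the snapshot be nontrivial. The proof uses the equation for $u$ twice: to bound the order of vanishing, and to identify the profile $H_k$. Finite order alone would not be enough for the source problem \eqref{eq:w}. Indeed, for $a>2$ the functions
\[
w=t\,(x_1)_+^a,\qquad f=(x_1)_+^{a-2},\qquad u=x_1^2-a(a-1)t
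\]
satisfy $\partial_tw-\Delta w=fu$. Here $w$ vanishes for $t=0$ and for $x_1<0$, the zeros of $u(\cdot,0)$ have order two, and $f\not\equiv0$ is as smooth as we wish.

The constants in Theorem \ref{th:stab} depend on the solution $u_1$, and not only on a frequency bound as in \cite{AMRSV}. For the linear problem \eqref{eq:w} and $n\ge2$, a H\"older estimate with that kind of uniformity is false. Let $\psi$ be the ground state of $-d^2/ds^2-2/(1+s^2)$ on $\R$, with eigenvalue $-\xi^2<0$. Put
\[
u=x_1^2+\delta^2+2t,\qquad w=t\,\delta^2\psi\Big(\frac{x_1}\delta\Big)\cos\frac{\xi x_2}\delta,\qquad f=\frac{\delta^2\psi(x_1/\delta)\cos(\xi x_2/\delta)}{x_1^2+\delta^2}.
\]
Then $u$ is caloric, $\partial_tw-\Delta w=fu$ and $w(\cdot,0)=0$. As $\delta\to0$, the function $u$ converges to a nonzero polynomial, and $f$ stays bounded, with $L^2$ norm of order $\delta^{1/2}$ on the unit ball. On the other hand $w=O(e^{-c/\delta})$ away from $\{x_1=0\}$.

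We have not found an explicit modulus $\Lambda$ in the presence of multiple zeros. Our proof also needs the solution on both sides of the instant of the snapshot. It therefore does not cover snapshots taken at the initial time, nor the case $u(\cdot,0)\equiv0$.

\end{document}
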